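# Rival traders reveal dispersed information, even in large markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each of $N$ strategic traders observes a noisy signal of an asset's return and then decides, without commitment, whether to show it to her neighbors in a network. A single informed trader is known to reveal some news, but the probability that she reveals it to the whole market vanishes as the market grows. We prove that dispersed information changes this conclusion. For every smooth distribution of the return, and all but at most one level of the asset's supply, a fraction of the traders bounded away from zero reveal their signals in *every* equilibrium of a large market. This holds on every network whose links are not concentrated on a few listeners. When traders can address the whole market, their messages identify the return at rate $N^{-1/2}$ before any trade takes place. The price nevertheless becomes less accurate: communication multiplies its mean squared error by a factor that, in the limit, exceeds one and is at most $9/8$.

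## 1 Introduction

Information about an asset is usually spread over many traders. Since Grossman and Stiglitz (1980), the theory of financial markets has mostly studied one way of bringing it together, namely through the price. But traders also talk. This paper asks whether rivals who cannot commit will tell each other enough for talk to aggregate what they know.

Existing results suggest that they will not. Cournot competitors who choose a disclosure policy before seeing their signals share nothing about a common value (Gal-Or, 1985; Li, 1985). Allmis, Pin and Vega-Redondo (2026), henceforth APV, drop commitment in a market inspired by Kyle (1985). They find that an informed trader reveals moderate news to her network neighbors, and that the price may then fail to reveal the return. In their model, however, at most one trader is informed, so there is nothing to aggregate. Moreover, when she addresses the whole market, the probability that she speaks tends to zero as the market grows (their Example 1).

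We keep the market and the network of APV and give every trader a noisy signal. Our main result, Theorem 4, is that revelation then survives in large markets. In every equilibrium, symmetric or not, the expected fraction of traders who reveal is bounded below by a constant independent of $N$. The same constant works for a ring, for a union of cliques and for the complete network.

The reason is as follows. If few traders speak, competition forces the aggregate order to track the return, and this makes each order approximately proportional to the trader's own signal. Consider a trader whose signal calls for a small purchase but lies below her estimate of the return. She expects a typical rival to buy more than she does. Showing her signal lowers her neighbors' orders and raises her profit. Such traders make up a fixed fraction of the market, so it cannot be that few traders speak.

The difficulty is to establish this for all equilibria. Selective revelation makes beliefs non-Gaussian and orders nonlinear. Furthermore, even a vanishing fraction of speakers can change beliefs about the return completely. We prove an estimate that controls all orders, on any network, by the share of the variance of the signal errors that has been revealed. It involves no restriction on the form of the strategies.

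We then turn to informational efficiency on the complete network. The messages identify the return at the same rate as the pooled signals would (Theorem 7). Yet the price moves further from the return, and traders as a group earn less than if they could not talk. Theorem 8 gives exact asymptotic formulas for both effects.

### Related Literature

The literature on information sharing under commitment includes Vives (1984), Gal-Or (1985), Li (1985) and Raith (1996). Palfrey (1985) and Vives (1988) study aggregation by the price in large Cournot markets without communication. Our signal structure is the standard one in that work, and its no-communication outcome is our benchmark.

Without commitment, Okuno-Fujiwara, Postlewaite and Suzumura (1990) give monotonicity conditions for full revelation. These conditions fail when traders can go both long and short. The motive for revealing moderate news is due to Clinch and Verrecchia (1997) for a duopoly and to APV for a network of traders. Jansen and Pollak (2015) study selective disclosure by duopolists who may be uninformed. Goldstein, Xiong and Yang (2025) show that, in a Kyle market, a coarsely informed investor wants to share her signal with a well-informed one. Pin (2026) studies many Gaussian signals on a network, but among agents who want to coordinate. We know of no earlier result on how much is voluntarily revealed by a large number of informed rivals.

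We borrow several tools. The trading game has the structure of a team problem (Radner, 1962; Ui, 2009). We combine this with Stein's (1981) integration by parts and, for Theorem 8, with Le Cam's one-step estimator. The assumption that proof is sometimes unavailable comes from Dye (1985).

Section 2 describes the model and Section 3 establishes the results on revelation. Section 4 studies informational efficiency and Section 5 concludes. All proofs are in the Appendix.

## 2 The Model

### 2.1 The trading stage

The market is that of APV. An asset in supply $Q$ pays $V$ per unit, and non-strategic agents demand $H-KP$ at price $P$. Risk-neutral traders $i\in\mathbf N=\{1,\dots,N\}$, with $N\ge2$, simultaneously submit orders $x_i\in\mathbb R$, which add up to $X$. The clearing price is $P=(X+H-Q)/K$. Writing $r=KV-H+Q$, we have
$$V-P=\frac{r-X}{K},\qquad \pi_i=\frac{x_i(r-X)}{K}.$$
The constant $K$ only scales profits, so we set $K=1$.

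### 2.2 The information stage

The variable $r$ has a positive, continuously differentiable density $p$, which does not depend on $N$. We put $\psi=-p'/p$ and assume that $\mathbb E r^2$ and $\mathbb E\psi(r)^2$ are finite. Trader $i$ observes
$$s_i=r+\varepsilon_i ,$$
where the errors are normal with mean zero and a common variance, and are independent of each other and of $r$. We choose units so that their variance is one. Let $\varphi$ be the standard normal density and $f$ the density of a signal. Differentiating $f=p*\varphi$ gives
$$\mu(s)\equiv\mathbb E[r\mid s_i=s]=s+\frac{f'(s)}{f(s)}.\tag{1}$$

Traders are linked by a directed network $\Gamma$. Trader $i$ has out-neighbors $\hat N_i$, in-neighbors $\check N_i$ and out-degree $\ell_i=|\hat N_i|$. After seeing her signal she either reveals it to all her out-neighbors ($a_i=1$) or stays silent ($a_i=0$). Her message $m_i$ is $s_i$ in the first case and $\emptyset$ in the second. These decisions are simultaneous.

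With probability $q\in(0,1/2]$, independently of everything else, a trader has no proof of her signal and must stay silent. The number $q$ can be arbitrarily small. It ensures that silence is never unexpected.

### 2.3 The full game

A revelation strategy is a measurable function $\sigma_i:\mathbb R\to[0,1-q]$, which gives the overall probability of revealing each signal. We set $\sigma_i=0$ if $\ell_i=0$. An order is a function of the trader's information $I_i=(s_i,m_i,(m_j)_{j\in\check N_i})$.

The best order is $\frac12\mathbb E[r-\sum_{j\ne i}x_j\mid I_i]$. Equivalently, it satisfies $x_i=\mathbb E[r-X\mid I_i]$. Its conditional expected profit is $x_i^2$.

To cover unexpected revelations, let $\mathbb P^O$ be the law of play when the members of $O\subseteq\mathbf N$ always reveal and the others follow $\sigma$. Thus $\mathbb P=\mathbb P^\emptyset$. We say that $i$ *sees* $O$ if $O\subseteq\check N_i\cup\{i\}$. For a given trader $i$, let $x_k^a$ be the order of $k$ when $a_i$ is set to $a$ and everyone else follows $\sigma$. Her payoff from decision $a$ is then
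$$U_i^a(s)=\mathbb E[(x_i^a)^2\mid s_i=s].$$

**Definition 1.** An *equilibrium* is a pair $(\sigma,x)$, with orders square integrable under every $\mathbb P^O$, such that:

(a) $x_i=\mathbb E^O[r-X\mid I_i]$, $\mathbb P^O$-almost surely, whenever $i$ sees $O$;

(b) for almost every $s$, $\sigma_i(s)=1-q$ if $U_i^1(s)>U_i^0(s)$, and $\sigma_i(s)=0$ if $U_i^1(s)<U_i^0(s)$.

This is perfect Bayesian equilibrium, with an unexpected revelation taken to convey the revealed signal and nothing else. We write $\delta_i=\mathbb P(a_i=1)$, and $\delta=\frac1N\sum_i\delta_i$ for the expected fraction of traders who reveal.

## 3 Analysis of the Model

### 3.1 Equilibrium behavior in the trading stage

**Proposition 1.** *On every network, each profile $\sigma$ determines unique orders satisfying (a), up to null sets. An equilibrium exists.*

These orders have no closed form in general. To control them, let $M=(m_1,\dots,m_N)$ and define
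$$\eta_j=\mathbb E[\varepsilon_j\mid r,M],\qquad \bar\alpha=\frac1N\sum_j\mathbb E\eta_j^2 .$$
The number $\bar\alpha\in[0,1]$ is the share of the variance of the signal errors that the messages explain, given $r$. It includes what is learned from silence. Let $\bar s$ be the average signal and put $C_0=\mathbb E(r+2\psi(r))^2$.

**Lemma 2.** *For every network and every $\sigma$, the orders satisfy*
$$\frac1N\sum_i\mathbb E(Nx_i-s_i)^2+N\,\mathbb E(X-\bar s)^2\le\frac{C_0}{N}+2\bar\alpha .\tag{2}$$
*Moreover, $\bar\alpha\le3\sqrt\delta$.*

If a small fraction of a large market reveals, the typical order is therefore close to $s_i/N$. This remains true when the revealed signals are numerous enough to make $r$ almost known.

### 3.2 The gain from revealing

The next lemma expresses a trader's expected order after revealing in terms of the orders that follow her silence. It spares us from computing play off the equilibrium path.

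**Lemma 3.** *For every network, every $\sigma$ and every trader $i$,*
$$(\ell_i+2)\,\mathbb E[x_i^1\mid s_i]=2\,\mathbb E[x_i^0\mid s_i]+\sum_{j\in\hat N_i}\mathbb E[x_j^0\mid s_i].\tag{3}$$

Suppose that orders under silence are close to $s_j/N$. Revealing then moves $Nx_i$, in expectation, from $s_i$ to a weighted average of $s_i$ and $\mu(s_i)$. The weight on $\mu(s_i)$ is at least $1/3$ if $\ell_i\ge1$. Since profit is the square of the order, the trader gains whenever $s_i$ lies between $0$ and $\mu(s_i)$.

### 3.3 Equilibrium analysis of the full game

By (1), such signals exist under the following condition.

**Condition (S).** The signal density is not single-peaked at zero. That is, $sf'(s)>0$ for some $s$.

For a normal prior, (S) says that $\mathbb Er\neq0$. In general, a change in the supply $Q$ translates $f$. As $f$ is analytic, it cannot be single-peaked at two different points. Hence *for any given distribution of $V$, Condition (S) fails for at most one value of $Q$.*

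We also need a measure of how widely audiences are spread.

**Definition 2.** The *breadth* $\gamma$ of a network is the maximum of $\frac1N\sum_i\theta_i$ over weights $\theta_i\in[0,1]$ such that $\theta_i=0$ when $\ell_i=0$, and $\sum_{i\in\check N_j}\theta_i/\ell_i\le1$ for every $j$.

A network is *regular* if all in-degrees and out-degrees equal some $\ell\ge1$. Regular networks have breadth one, and so do disjoint unions of cliques with at least two members each. If everyone has an out-neighbor and in-degrees are at most $d$, then $\gamma\ge1/d$. A star has breadth $2/N$.

**Theorem 4.** *Under Condition (S) there are constants $c,C>0$, depending only on $p$, with the following property. On every network with $N\gamma\ge C$, every equilibrium satisfies*
$$\delta\ge c\,\gamma^2 .$$

The constants do not depend on $q$. The proof uses silence only where it has positive probability, so the bound also holds for any equilibrium of the game with $q=0$.

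Condition (S) cannot simply be dropped. When it fails, however, communication can still sustain itself, because the messages of others give each trader a reason to speak.

**Proposition 5.** *(i) If $r$ is normal with mean zero, complete silence is an equilibrium on every network.*

*(ii) For every prior $p$ there is $\delta_0>0$ such that, for all large $N$, the complete network has a symmetric equilibrium with $\delta>\delta_0$.*

One might suspect that Theorem 4 depends on there being a single round, since traders might otherwise wait for others to speak. Call a *conversation* any protocol with finitely many rounds of private or public messages, verifiable or not. Each message is a function of the sender's signal, her private random draws, and the messages she has sent or received. We require only that, in the first round, a trader who has proof can show her signal to everybody.

As before, orders have finite variance. After such a revelation, expected or not, beliefs come from the prior conditioned on the revealed signal and from the continuation strategies. We define $\bar\alpha$ with $M$ equal to the full transcript, so that babbling contributes nothing to it.

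**Proposition 6.** *Under Condition (S) there are $c'>0$ and $N_0$, depending only on $p$, such that $\bar\alpha\ge c'$ in every equilibrium of every conversation with $N\ge N_0$.*

## 4 Informational efficiency

Fix $p$ and $q$. Call a sequence of equilibria with $N\to\infty$ *talkative* if $\liminf\delta>0$. Under (S), every sequence of equilibria on regular networks is talkative. On complete networks a talkative sequence exists for every prior.

**Theorem 7.** *Consider a talkative sequence on complete networks. Then $\mathbb E\operatorname{Var}(r\mid M)\to0$. For every $\zeta>0$ there are a constant $D$ and estimates $\hat r$, computed from the messages alone, such that for all large $N$*
$$\mathbb P\big(|\hat r-r|\ge D/\sqrt N\big)\le\zeta .$$
*On regular networks with degree $\ell\to\infty$, a fraction of the traders bounded away from zero can attain the same bound, with $\ell$ in place of $N$, from the messages they receive.*

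Rivals thus learn the return from each other before they trade. It does not follow that the price improves. Without communication, Lemma 2 gives
$$N\,\mathbb E(V-P)^2\to1,\qquad N\sum_i\mathbb E\pi_i\to\mathbb Er^2+1 .\tag{4}$$
To describe what communication does, let $\alpha_N(t)=\frac1N\sum_j\mathbb E[\eta_j^2\mid r=t]$.

**Theorem 8.** *Along any talkative sequence on complete networks, with $\alpha=\alpha_N(r)$,*
$$N\,\mathbb E(V-P)^2=1+\mathbb E\frac{\alpha(1-\alpha)}{(1+\alpha)^2}+o(1),\qquad 
N\sum_i\mathbb E\pi_i=\mathbb Er^2+\mathbb E\frac{1-\alpha}{(1+\alpha)^2}+o(1).$$
*Consequently,*
$$1<\liminf N\,\mathbb E(V-P)^2\le\limsup N\,\mathbb E(V-P)^2\le\frac98 ,$$
*and $\limsup N\sum_i\mathbb E\pi_i<\mathbb Er^2+1$.*

The proof shows that, to first order,
$$P-V\approx\frac1{1+\alpha}\cdot\frac1N\sum_j\big[\,2\eta_j+(\varepsilon_j-\eta_j)\,\big].$$
The whole market trades on the revealed part of a signal, whereas a monopolist trades on the concealed part. The first therefore receives twice the weight of the second. An accurate price would weight them equally, as it does when nothing or everything is revealed. The distortion is reminiscent of the excessive weight on public information in Morris and Shin (2002), although orders here are strategic substitutes.

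Finally, we describe which signals are revealed. For a common strategy $\sigma$, put
$$\lambda(t)=\int(1-\sigma(s))\varphi(s-t)\,ds,\qquad 
\alpha(t)=\int\sigma(s)(s-t)^2\varphi(s-t)\,ds+\frac{\lambda'(t)^2}{\lambda(t)},\tag{5}$$
$$\Psi_\sigma(s)=\mathbb E\left[\Big(r+\frac{s-r-\lambda'(r)/\lambda(r)}{1+\alpha(r)}\Big)^2-r^2\;\Big|\;s_i=s\right].$$

**Proposition 9.** *Let $\sigma$ be a weak\* limit point of the strategies in a talkative sequence of symmetric equilibria on complete networks. Then, almost everywhere, $\sigma=1-q$ where $\Psi_\sigma<0$ and $\sigma=0$ where $\Psi_\sigma>0$. If $r$ is normal, a trader with proof reveals exactly on a nonempty finite union of bounded intervals, up to a null set.*

With a normal prior, extreme news is thus concealed in the limit, as in APV. The difference is that the set of revealed signals no longer shrinks to a point.

## 5 Conclusion

When many rivals hold noisy signals of the same return, voluntary revelation is a lasting feature of large markets. It requires no commitment, reciprocity or side payments. With public messages it is extensive enough to disclose the return before trade. It also lowers traders' total profit and makes the price less accurate.

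Our arguments rely on linear price impact and on signals of equal precision. They do not cover market makers who set nonlinear Bayesian prices, or networks such as the star, whose breadth vanishes. We have also taken the network as given. Which networks form under dispersed information remains open.

## Appendix: Proofs

**Proof of Proposition 1.**

*Beliefs.* Let $\mathbb P^*$ be the law under which each $a_i$ is an independent fair coin toss. Let $\mathcal H$ be the Hilbert space of order profiles with norm $\|x\|^2=\sum_i\mathbb E^*x_i^2$. Let $O_i$ be the random set of traders in $\check N_i\cup\{i\}$ who reveal.

We have $\mathbb P^O\le2^N\mathbb P^*$. On the event $\{O_i=O\}$, the law of $I_i$ under $\mathbb P^O$ is at least $q^N$ times its law under $\mathbb P^*$. Hence $\mathcal H$ consists of the profiles that are square integrable under every $\mathbb P^O$, and
$$\|x\|^2\le q^{-N}\sum_O\sum_i\mathbb E^Ox_i^2 .\tag{6}$$
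Write $\sigma_k(1|s)=\sigma_k(s)$ and $\sigma_k(0|s)=1-\sigma_k(s)$. Define
$$\Lambda_i=\prod_{k\notin O_i\cup\{i\}}\sigma_k(a_k|s_k),\qquad 
T_iF=\frac{\mathbb E^*[F\Lambda_i\mid I_i]}{\mathbb E^*[\Lambda_i\mid I_i]} .$$
The denominator is at least $q^N$ and $\Lambda_i\le1$, so $T_i$ has norm at most $q^{-N}$ on $L^2(\mathbb P^*)$. By Bayes' rule, $T_iF=\mathbb E^O[F\mid I_i]$, $\mathbb P^O$-almost surely, whenever $i$ sees $O$. Condition (a) is thus equivalent to the system $x_i+T_iX=T_ir$ in $\mathcal H$.

*Solving the system.* Suppose that $x,g\in\mathcal H$ and $t\in[0,1]$ satisfy $x_i+tT_iX=g_i$ for all $i$. We show by induction on $|O|$ that $\sum_i\mathbb E^Ox_i^2$ is at most a constant times $\|g\|^2$, the constant depending only on $N$ and $q$.

Let $S$ be the set of traders who see $O$. If $k\notin S$, then $I_k$ has the same law under $\mathbb P^O$ as under $\mathbb P^{O'}$, where $O'=O\cap(\check N_k\cup\{k\})$ is a proper subset of $O$. So $\mathbb E^Ox_k^2$ is bounded by the induction hypothesis. When $O=\emptyset$ there is no such $k$.

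For $i\in S$, multiply the equation by $x_i$, take expectations and add. With $X_S=\sum_{i\in S}x_i$,
$$\sum_{i\in S}\mathbb E^Ox_i^2+t\,\mathbb E^OX_S^2=\sum_{i\in S}\mathbb E^O[x_ig_i]-t\,\mathbb E^O[X_S(X-X_S)].$$
Therefore $\sum_{S}\mathbb E^Ox_i^2\le\sum_{S}\mathbb E^Og_i^2+\mathbb E^O(X-X_S)^2$, which completes the induction.

By (6), $\|x\|\le C\|g\|$ uniformly in $t$ and $\sigma$. The operator $x\mapsto(x_i+tT_iX)_i$ is the identity at $t=0$. By the method of continuity (Gilbarg and Trudinger, 2001, Theorem 5.2), it is invertible at $t=1$, and its inverse has norm at most $C$. This proves the first claim.

*Fixed point.* The set of profiles $\sigma$ is convex, and it is compact and metrizable in the weak\* topology of $L^\infty$. Let $\sigma^n\to\sigma$, with associated operators $T_i^n,T_i$ and orders $x^n,x$. Products of bounded, weak\* convergent functions of separate variables converge weak\*. Hence $T_i^nF\to T_iF$ almost surely for each fixed $F\in L^2(\mathbb P^*)$. The convergence also holds in $L^2$, by domination.

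The difference $x^n-x$ solves the $n$-th system with right-hand side $(T_i^n-T_i)(r-X)$. So $x^n\to x$ in $\mathcal H$. The squared orders then converge in $L^1(\mathbb P^*)$, and the same weak\* argument shows that the payoffs $U_i^a$ converge in $L^1(f)$.

It follows that the objective $\int\sigma_i'\,(U_i^1-U_i^0)f$ is jointly continuous in $(\sigma_i',\sigma)$. It is also linear in $\sigma_i'$. The fixed-point theorem of Glicksberg (1952) gives a profile satisfying (b). ∎

The next lemma compares the equilibrium orders with any trial orders. Let $\mathcal G_i=(s_i,M)$, which contains $I_i$.

**Lemma 10.** *Let each $y_i$ be a square-integrable function of $I_i$, let $Y=\sum_iy_i$, and let $e$ be any square-integrable random variable. Then*
$$\sum_i\mathbb E(x_i-y_i)^2+\mathbb E(X-Y)^2\le\mathbb E(r-Y-e)^2+\sum_i\mathbb E\big(y_i-\mathbb E[e\mid\mathcal G_i]\big)^2 .$$

*Proof.* Put $z_i=x_i-y_i$ and $Z=X-Y$. By (a), $\mathbb Ez_i^2=\mathbb E[z_i(r-X-y_i)]$. Adding over $i$,
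$$\sum_i\mathbb Ez_i^2+\mathbb EZ^2=\mathbb E[Z(r-Y-e)]+\sum_i\mathbb E\big[z_i(\mathbb E[e\mid\mathcal G_i]-y_i)\big].$$
Now apply the Cauchy–Schwarz inequality. ∎

**Proof of Lemma 2.** We use two facts about the messages:

- given the signals, $M$ is independent of $r$;
- given $(r,M)$, the signals are mutually independent.

The second fact gives $\mathbb E[\varepsilon_j-\eta_j\mid r,\mathcal G_i]=0$ for $j\ne i$. It also gives $\mathbb E[\eta_j\eta_k\mid r]=\mathbb E[\varepsilon_j\varepsilon_k\mid r]=0$ for $j\neq k$. Clearly $\mathbb E[\eta_j\mid r]=0$.

Let $w$ be a bounded $C^1$ function with bounded derivative. The derivative of $t\mapsto w(t)p(t)\prod_j\varphi(s_j-t)$ integrates to zero. By the first fact, this implies
$$\mathbb E\big[w(r)\psi(r)-w'(r)\mid\mathcal G_i\big]=\mathbb E\Big[w(r)\sum_j\varepsilon_j\;\Big|\;\mathcal G_i\Big].$$
Define
$$e_w=\frac1N\Big[r+2w(r)\psi(r)-2w'(r)-w(r)\sum_j(\varepsilon_j+\eta_j)\Big].$$
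Then
$$N\,\mathbb E[e_w\mid\mathcal G_i]=\mathbb E\Big[r+w(r)\sum_j(\varepsilon_j-\eta_j)\;\Big|\;\mathcal G_i\Big]=\mathbb E\big[r+w(r)(\varepsilon_i-\eta_i)\mid\mathcal G_i\big].\tag{7}$$

Take $w\equiv1$ and $y_i=s_i/N$. We obtain
$$y_i-\mathbb E[e_w\mid\mathcal G_i]=\frac{\mathbb E[\eta_i\mid\mathcal G_i]}N,\qquad 
r-Y-e_w=-\frac1N\Big[r+2\psi(r)-\sum_j\eta_j\Big].$$
The right-hand side in Lemma 10 is therefore at most $(C_0+2N\bar\alpha)/N^2$. Multiplying by $N$ gives (2).

For the last claim, let $v=\mathbb P(a_j=1\mid r)$. If $j$ reveals, $\eta_j=\varepsilon_j$. If she is silent, $\eta_j=-\operatorname{Cov}(\varepsilon_j,a_j\mid r)/(1-v)$, and the squared covariance is at most $v(1-v)$. Thus
$$\mathbb E\eta_j^2\le\mathbb E[\varepsilon_j^2a_j]+\mathbb Ev\le\sqrt{3\delta_j}+\delta_j\le3\sqrt{\delta_j}.$$
Average over $j$ and use the concavity of the square root. ∎

**Proof of Lemma 3.** Let $R=r-\sum_{k\notin\hat N_i\cup\{i\}}x_k$. The traders in this sum do not observe $a_i$, so $R$ does not depend on it.

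Under $\mathbb P^{\{i\}}$, every $j\in\hat N_i\cup\{i\}$ sees $\{i\}$ and knows $s_i$. By (a) and iterated expectations, $\mathbb E[x_j^1\mid s_i]=\mathbb E[r-X^1\mid s_i]$ for each of these $\ell_i+1$ traders. Hence
$$(\ell_i+2)\,\mathbb E[x_i^1\mid s_i]=\mathbb E[R\mid s_i].$$
Next, condition (a) for trader $i$ on the event $\{a_i=0\}$ gives
$$\mathbb E[x_i^0\mid s_i]=\mathbb E\Big[R-x_i^0-\sum_{j\in\hat N_i}x_j^0\;\Big|\;s_i\Big].$$
Eliminating $\mathbb E[R\mid s_i]$ yields (3). ∎

**Proof of Theorem 4.** Changing the signs of $r$, the signals and the orders if necessary, assume that $f'(s)>0$ at some $s>0$. By (1), there are $\kappa>0$ and a compact interval $W\subset(0,\infty)$ such that $\mu(s)\ge s+\kappa$ on $W$ and $\omega\equiv\mathbb P(s_i\in W)>0$. Put $\Delta_j=\mathbb E(Nx_j-s_j)^2$.

Fix a trader $i$ with $\ell=\ell_i\ge1$. Define $A,B\ge0$ by
$$A(s)^2=\mathbb E[(Nx_i^0-s_i)^2\mid s_i=s],\qquad 
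B(s)^2=\frac1\ell\sum_{j\in\hat N_i}\mathbb E[(Nx_j^0-s_j)^2\mid s_i=s].$$
For $s\in W$, Minkowski's inequality gives $N\sqrt{U_i^0(s)}\le s+A$. For $j\neq i$ we have $\mathbb E[s_j\mid s_i]=\mu(s_i)$. So Jensen's inequality and Lemma 3 give
$$N\sqrt{U_i^1(s)}\ge\frac{2(s-A)+\ell(\mu(s)-B)}{\ell+2}\ge s+\frac{\ell\kappa-2A-\ell B}{\ell+2}.$$

If $\sigma_i(s)\le1/4$, then (b) requires $U_i^0(s)\ge U_i^1(s)$. The two bounds then imply $\kappa\le(1+4/\ell)A+B\le5A+B$, so that $A^2+B^2\ge\kappa^2/26$. On the other hand, restricting expectations to the event $\{a_i=0\}$ shows that
$$\mathbb E\big[(1-\sigma_i(s_i))(A(s_i)^2+B(s_i)^2)\big]\le\Delta_i+\frac1\ell\sum_{j\in\hat N_i}\Delta_j .$$
Also $\mathbb P(\sigma_i(s_i)>1/4)\le4\delta_i$. Splitting $W$ according to whether $\sigma_i\le1/4$, and noting that $26\cdot\frac43<35$, we get
$$\omega\le4\delta_i+\frac{35}{\kappa^2}\Big(\Delta_i+\frac1{\ell_i}\sum_{j\in\hat N_i}\Delta_j\Big).$$

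Multiply by weights $\theta_i$ that attain the breadth, add, and divide by $N$. Each $\Delta_j$ receives total weight at most two. By Lemma 2,
$$\gamma\omega\le4\delta+\frac{70}{\kappa^2}\Big(\frac{C_0}N+6\sqrt\delta\Big).$$
If $N\gamma\ge C\equiv140\,C_0/(\kappa^2\omega)$, the term containing $C_0$ is at most $\gamma\omega/2$. Since $\delta\le\sqrt\delta$, the theorem follows with $c=\omega^2/(8+840/\kappa^2)^2$. ∎

The remaining proofs need the fact that revealed signals identify $r$, however they are selected. On $\mathbb R^2$ we use the maximum norm.

**Lemma 11.** *Suppose that $n$ traders reveal with average probability at least $c_0>0$. There are a continuous map $G:\mathbb R\to\mathbb R^2$ and a function $\hat G$ of their messages such that:*

*(i) $\mathbb P(|\hat G-G(r)|\ge u\mid r)\le4e^{-2nu^2}$ for every $u>0$;*

*(ii) for each $L>0$ there is $b>0$, depending only on $p,c_0,L$, such that $|G(t')-G(t)|\ge b\min\{|t'-t|,1\}$ for all $|t|\le L$ and all $t'\in\mathbb R$.*

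*Let $\hat t$ be the smallest minimizer of $|\hat G-G(t)|$ on $[-L,L]$. Then, for $0<D\le\sqrt n$,*
$$\mathbb P\big(|\hat t-r|\ge D/\sqrt n,\ |r|\le L\big)\le4e^{-b^2D^2/2}.\tag{8}$$
*The expected posterior variance of $r$ given these messages tends to zero as $n\to\infty$, uniformly over such strategies.*

*Proof.* Let $\nu\le1$ be the average of the $n$ strategies. Choose $L_0$ with $\mathbb P(|s_i|>L_0)\le c_0/2$. Since $f\le1$,
$$\int_{-L_0}^{L_0}\nu(s)\,ds\ge c_0/2 .\tag{9}$$
Split $[-L_0,L_0]$ into three consecutive intervals on which $\nu$ has equal integrals, and call the outer ones $J_1$ and $J_2$, from left to right. The middle interval has length at least $c_0/6$.

Put $G_k(t)=\int_{J_k}\nu(s)\varphi(s-t)\,ds$. Let $\hat G_k$ be the fraction of the $n$ traders who reveal a signal in $J_k$. Given $r$, it is an average of independent indicators and has mean $G_k(r)$. So (i) is Hoeffding's inequality.

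The derivative of $\log(G_2/G_1)$ is the mean of a distribution on $J_2$ minus the mean of a distribution on $J_1$. It is therefore at least $c_0/6$. For $|t|\le L$ we have $G_k(t)\ge g\equiv(c_0/6)\varphi(L_0+L)$. If $u=|G(t')-G(t)|\le g/2$, each $\log G_k$ differs by at most $2u/g$ between $t$ and $t'$. Then $(c_0/6)|t'-t|\le4u/g$. This proves (ii) with $b=c_0g/24$.

When $|r|\le L$, we have $|G(\hat t)-G(r)|\le2|\hat G-G(r)|$. So (8) follows from (i) and (ii). Finally,
$$\mathbb E(r-\hat t)^2\le4\,\mathbb E[r^2;|r|>L]+D^2/n+16L^2e^{-b^2D^2/2}.$$
Let $n$, then $D$, then $L$ tend to infinity. ∎

**Proof of Proposition 5.** (i) Here $\mu(s)=\rho s$ for some $\rho\in(0,1)$. When $\sigma=0$, the orders $\beta s_j$ with $\beta=\rho/(2+(N-1)\rho)$ satisfy (a) on the path. By Lemma 10, with $e=r-Y$, they coincide with the on-path orders of Proposition 1. A trader who reveals learns nothing from the others. So (3) gives
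$$U_i^1(s)=\Big(\frac{2+\ell_i\rho}{2+\ell_i}\Big)^2\beta^2s^2\le U_i^0(s).$$

(ii) On the complete network, a trader who reveals has information $(s_i,M_{-i})$, and everybody else knows it. Conditioning (a) on this information for every trader gives $x_i^1=\mathbb E[r\mid s_i,M_{-i}]/(N+1)$. By Lemma 11,
$$N^2U_i^1\to\mathbb E[r^2\mid s_i=\cdot\,]\quad\text{in }L^1(f),\tag{10}$$
uniformly over symmetric profiles with $\delta$ above any fixed positive number.

Choose $\kappa>0$ such that $\mathbb E[r^2\mid s_i=s]\ge9\kappa^2$ on $W=[-\kappa,\kappa]$, and let $\omega=\mathbb P(s_i\in W)$. Choose $\delta_0\in(0,1/2)$ with $4\delta_0+8\sqrt{\delta_0}/\kappa^2\le\omega/2$.

Apply the fixed-point argument of Proposition 1 to the compact convex set of common strategies with $\int\sigma f\ge\delta_0$. Symmetric strategies give symmetric orders, by uniqueness. We obtain a strategy $\sigma$ that maximizes $\int\sigma'(U^1-U^0)f$ over this set. If $\delta>\delta_0$, the constraint is slack. Since the objective is linear, $\sigma$ is then an equilibrium.

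Suppose instead that $\delta=\delta_0$, and define $A$ as in the proof of Theorem 4. Remove three sets of signals from $W$.

- The signals with $\sigma>1/4$ have probability at most $4\delta_0$.
- The signals with $\sigma\le1/4$ and $A>\kappa$ have probability at most $8\sqrt{\delta_0}/\kappa^2+o(1)$, by Lemma 2.
- The signals in $W$ with $N^2U^1\le4\kappa^2$ have probability $o(1)$, by (10).

For large $N$, a set of positive probability remains. On it, $\sigma\le1/4$ and $N^2U^0\le(|s|+A)^2\le4\kappa^2<N^2U^1$. Raising $\sigma$ there is feasible and increases the objective, a contradiction. ∎

**Proof of Proposition 6.** Let $\xi_j$ collect the private draws of trader $j$, including whether she has proof. Given $r$, the pairs $(s_j,\xi_j)$ are independent. Given the earlier transcript, the new messages of $j$ depend on $(s_j,\xi_j)$ alone. By induction on the rounds, the pairs remain independent given $(r,M)$.

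Also, given the signals, $M$ and the draws are independent of $r$. The proof of (2) therefore applies with $\mathcal G_i=(s_i,\xi_i,M)$.

Suppose that $i$ shows her signal to everybody in the first round. In the continuation, every order has conditional mean $\mathbb E[r-X\mid s_i]$, and this mean therefore equals $\mu(s_i)/(N+1)$. So the equilibrium profit $\mathbb E[x_i^2\mid s_i,\text{proof}]$ of a trader with proof is at least $\mu(s_i)^2/(N+1)^2$.

Take $W,\kappa,\omega$ from the proof of Theorem 4. For large $N$ we have $N\mu(s)/(N+1)\ge s+\kappa/2$ on $W$. Minkowski's inequality and $1-q\ge1/2$ then give $\mathbb E(Nx_i-s_i)^2\ge\omega\kappa^2/8$ for every $i$. By (2), $2\bar\alpha\ge\omega\kappa^2/8-C_0/N$. ∎

**Proof of Theorem 7.** Let $\delta\ge c_0$ for large $N$. On complete networks, apply Lemma 11 with $n=N$ and $\hat r=\hat t$. Choose $L$ so that $\mathbb P(|r|>L)\le\zeta/2$, and then choose $D$ so that the bound in (8) is at most $\zeta/2$.

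On a regular network, the mean of $\delta_i$ over $i\in\check N_j$ has average $\delta$ across $j$ and never exceeds one. It is thus at least $c_0/2$ for a fraction at least $c_0/2$ of the traders $j$. Apply Lemma 11 to the in-neighbors of each such trader. ∎

**Proof of Theorem 8.** Let $\delta\ge c_0$. Write $\alpha$ for the function $\alpha_N$, put $w=1/(1+\alpha)$, and denote averages over traders by bars.

*Step 1: regularity.* Define $\lambda_j$ and $\alpha_j$ from $\sigma_j$ by (5). Then $q\le\lambda_j\le1$, and the derivatives of $\lambda_j$ of each order are bounded by absolute constants. Put
$$\eta_j(t)=\begin{cases}s_j-t&\text{if }j\text{ reveals},\\ \lambda_j'(t)/\lambda_j(t)&\text{if }j\text{ is silent}.\end{cases}$$
This is a function of $m_j$ and $t$, and $\eta_j=\eta_j(r)$. Direct calculation gives
$$\mathbb E[\eta_j^2\mid r]=\mathbb E[\varepsilon_j\eta_j\mid r]=-\mathbb E[\eta_j'(r)\mid r]=\alpha_j(r).$$
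In particular, $\alpha$ is the average of the $\alpha_j$. The derivatives $\eta_j',\eta_j'',\alpha',w'$ are bounded by constants depending only on $q$. By conditional independence,
$$N\,\mathbb E[(\bar\varepsilon+\bar\eta)^2\mid r]=1+3\alpha(r),\qquad \frac1N\sum_j\mathbb E[(\varepsilon_j-\eta_j)^2\mid r]=1-\alpha(r).\tag{11}$$
Also, $\bar\eta$ and $\bar\eta'(r)+\alpha(r)$ have second moments of order $1/N$.

*Step 2: trial orders.* Fix $L$, put $h=N^{-1/3}$, and take $\hat t$ from Lemma 11. Say that $\hat t$ is *accepted* if $|\hat G-G(\hat t)|\le h$. If it is accepted, set
$$Ny_i=\hat t+w(\hat t)\big[s_i-\hat t-\eta_i(\hat t)+2\bar\eta(\hat t)\big],$$
so that $Y=\hat t+w(\hat t)[\bar s-\hat t+\bar\eta(\hat t)]$. Otherwise set $Ny_i=s_i$. On the complete network, $y_i$ is a function of $I_i$. Define the remainders
$$R=Y-r-w(r)(\bar\varepsilon+\bar\eta),\qquad R_i=Ny_i-r-w(r)(\varepsilon_i-\eta_i).$$

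*Step 3: bounding the remainders.* Let $E=\{|\hat G-G(r)|\le h\}$. Below, $C$ may depend on $p,q,c_0,L$, but not on $N$ or $i$. There are three cases.

First, suppose that $E$ occurs and $\hat t$ is accepted. Then $d=r-\hat t$ satisfies $|d|\le2h/b$ for large $N$, by Lemma 11(ii). Taylor's formula gives
$$Y-r=-d+w(\hat t)\big[\bar\varepsilon+\bar\eta+d(1+\alpha(r))-d(\bar\eta'(r)+\alpha(r))+O(d^2)\big].$$
Since $w(\hat t)(1+\alpha(r))=1+O(|d|)$, we obtain
$$|R|\le C\big(h^2+h|\bar\varepsilon+\bar\eta|+h|\bar\eta'(r)+\alpha(r)|\big).$$
The derivative bounds also give $|R_i|\le C(h+h|\varepsilon_i-\eta_i|+|\bar\eta|)$. As $Nh^4\to0$, this case contributes $o(1)$ to $N\mathbb ER^2$ and to $\mathbb ER_i^2$.

Second, suppose that $E$ occurs and $\hat t$ is not accepted. Then $|r|>L$, and
$$R=\bar\varepsilon-w(r)(\bar\varepsilon+\bar\eta),\qquad R_i=\varepsilon_i-w(r)(\varepsilon_i-\eta_i).$$
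Given $r$, these two expressions have second moments at most $9/N$ and $4$, respectively. This case contributes at most $13\,\mathbb P(|r|>L)$ in total.

Third, suppose that $E$ fails. Given $r$, this has probability at most $4e^{-2N^{1/3}}$, while $R$ and $R_i$ have fourth moments at most $C(1+r^4)$. By the conditional Cauchy–Schwarz inequality, the contribution is at most $CN(1+\mathbb Er^2)e^{-N^{1/3}}=o(1)$.

Altogether,
$$\limsup_N\Big(N\mathbb ER^2+\max_i\mathbb ER_i^2\Big)\le13\,\mathbb P(|r|>L).$$

*Step 4: the equilibrium orders.* Apply Lemma 10 with $e=e_w$. By (7) and the definition of $e_w$,
$$y_i-\mathbb E[e_w\mid\mathcal G_i]=\frac{\mathbb E[R_i\mid\mathcal G_i]}N,\qquad r-Y-e_w=-R-\frac{r+2w(r)\psi(r)-2w'(r)}N .$$
Hence
$$N\,\mathbb E(X-Y)^2+\frac1N\sum_i\mathbb E(Nx_i-Ny_i)^2\le2N\mathbb ER^2+\max_i\mathbb ER_i^2+O(1/N).$$
Use the triangle inequality, and let $N$ and then $L$ tend to infinity. This gives
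$$N\,\mathbb E\big(X-r-w(r)(\bar\varepsilon+\bar\eta)\big)^2\to0,\qquad\frac1N\sum_i\mathbb E\big(Nx_i-r-w(r)(\varepsilon_i-\eta_i)\big)^2\to0 .\tag{12}$$
Recall that $P-V=X-r$ and $\mathbb E\pi_i=\mathbb Ex_i^2$, and that $\varepsilon_i-\eta_i$ has mean zero given $r$. The two formulas now follow from (11), (12) and the identity $1+3\alpha=(1+\alpha)^2+\alpha(1-\alpha)$.

*Step 5: the inequalities.* On $[0,1]$, the function $\alpha(1-\alpha)/(1+\alpha)^2$ has maximum $1/8$, attained at $\alpha=1/3$.

A trader lacks proof with probability $q$, independently of $\varepsilon_j$, and in that event $\eta_j$ is a function of $r$. So (11) gives $1-\alpha\ge q$. By (9), $\nu$ has integral at least $c_0/4$ over the points of $[-L_0,L_0]$ at distance at least $c_0/8$ from any given $t$. Hence
$$\alpha(t)\ge(c_0/4)(c_0/8)^2\varphi(L_0+|t|),$$
and $\mathbb E\alpha(r)$ is bounded away from zero. The strict inequalities follow, because $\alpha(1-\alpha)/(1+\alpha)^2\ge q\alpha/4$ and $(1-\alpha)/(1+\alpha)^2\le1-\alpha$. ∎

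**Proof of Proposition 9.** Pass to a subsequence along which $\sigma_N\to\sigma$ weak\*. Then $\lambda_N'/\lambda_N\to\lambda'/\lambda$ and $\alpha_N\to\alpha$, pointwise and boundedly.

By symmetry, the second limit in (12) holds for each single trader. She is silent with conditional probability at least $q$, given $r$, the signals and the other messages. So that limit also holds with her decision set to silence. Together with (10), this gives $N^2(U^0-U^1)\to\Psi_\sigma$ in $L^1(f)$.

Each $\sigma_N$ minimizes $\int\sigma'(U^0-U^1)f$ over all strategies $\sigma'$. Hence $\sigma$ minimizes $\int\sigma'\Psi_\sigma f$, which is the first claim.

Now let $r$ be normal. Given $s_i=s$, we have $r=\rho s+O(1)$ in $L^2$ for some $\rho\in(0,1)$. Since $w\in[1/2,1]$ and $\lambda'/\lambda$ is bounded,
$$\Psi_\sigma(s)\ge2\,\mathbb E\big[w(r)\,r\,(s-r-\lambda'(r)/\lambda(r))\mid s_i=s\big]\ge\rho(1-\rho)s^2-O(1+|s|).$$
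So $\Psi_\sigma$ is positive outside a bounded set. It is real analytic, because $f\Psi_\sigma$ is a finite sum of polynomials times Gaussian convolutions of integrable functions. It therefore has finitely many zeros. The set $\{\Psi_\sigma<0\}$ is nonempty because $\int\sigma f>0$. ∎

## References

Allmis, P., P. Pin and F. Vega-Redondo (2026). Revealing information – or not – in a social network of traders. arXiv:2606.11053.

Clinch, G. and R. Verrecchia (1997). Competitive disadvantage and discretionary disclosure in industries. *Australian Journal of Management* 22, 125–137.

Dye, R. (1985). Disclosure of nonproprietary information. *Journal of Accounting Research* 23, 123–145.

Gal-Or, E. (1985). Information sharing in oligopoly. *Econometrica* 53, 329–343.

Gilbarg, D. and N. Trudinger (2001). *Elliptic Partial Differential Equations of Second Order.* Springer.

Glicksberg, I. (1952). A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points. *Proceedings of the American Mathematical Society* 3, 170–174.

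Goldstein, I., Y. Xiong and L. Yang (2025). Information sharing in financial markets. *Journal of Financial Economics* 163, 103967.

Grossman, S. and J. Stiglitz (1980). On the impossibility of informationally efficient markets. *American Economic Review* 70, 393–408.

Jansen, J. and A. Pollak (2015). Strategic disclosure of demand information by duopolists: theory and experiment. Max Planck Institute for Research on Collective Goods, Preprint 2015/9.

Kyle, A. (1985). Continuous auctions and insider trading. *Econometrica* 53, 1315–1335.

Li, L. (1985). Cournot oligopoly with information sharing. *RAND Journal of Economics* 16, 521–536.

Morris, S. and H. S. Shin (2002). Social value of public information. *American Economic Review* 92, 1521–1534.

Okuno-Fujiwara, M., A. Postlewaite and K. Suzumura (1990). Strategic information revelation. *Review of Economic Studies* 57, 25–47.

Palfrey, T. (1985). Uncertainty resolution, private information aggregation and the Cournot competitive limit. *Review of Economic Studies* 52, 69–83.

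Pin, P. (2026). Truthful communication and exclusive information clubs. arXiv:2605.02776.

Radner, R. (1962). Team decision problems. *Annals of Mathematical Statistics* 33, 857–881.

Raith, M. (1996). A general model of information sharing in oligopoly. *Journal of Economic Theory* 71, 260–288.

Stein, C. (1981). Estimation of the mean of a multivariate normal distribution. *Annals of Statistics* 9, 1135–1151.

Ui, T. (2009). Bayesian potentials and information structures: team decision problems revisited. *International Journal of Economic Theory* 5, 271–291.

Vives, X. (1984). Duopoly information equilibrium: Cournot and Bertrand. *Journal of Economic Theory* 34, 71–94.

Vives, X. (1988). Aggregation of information in large Cournot markets. *Econometrica* 56, 851–876.
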